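\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{An elementary proof of rigidity in $SO(4,1)$\\
for large surgeries on 2-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Francaviglia and Porti showed that a hyperbolic two-bridge knot has infinitely
many Dehn fillings whose only discrete and faithful representation in
$SO_0(4,1)$, up to conjugacy, is the holonomy. We give a short proof, based on
ping-pong and an inequality for powers of a $3\times 3$ matrix. It applies to
every hyperbolic filling whose slope exceeds an explicit constant in absolute
value.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be the exterior of a hyperbolic two-bridge knot. Its group has a
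presentation \cite{Riley}
\begin{equation}\label{eqn:presentation}
\pi_1(M)=\langle a,b\mid waw^{-1}b^{-1}=1\rangle,\qquad
w=a^{\varepsilon_1}b^{\varepsilon_2}\cdots
a^{\varepsilon_{2j-1}}b^{\varepsilon_{2j}},
\end{equation}
where $a$ and $b$ are meridians and each $\varepsilon_i$ is $\pm1$. Let $l$ be
a longitude in the peripheral subgroup of $a$. For coprime integers $p$ and
$q$, write $M_{p/q}$ for the Dehn filling that kills $a^pl^q$. By Thurston's
Dehn filling theorem \cite{Thurston}, only finitely many of these closed
manifolds fail to be hyperbolic.

We regard $SO_0(3,1)=\operatorname{Isom}^+(\mathbf H^3)$ as the stabilizer in
$SO_0(4,1)=\operatorname{Isom}^+(\mathbf H^4)$ of the last basis vector of
Minkowski space $\mathbf R^{4,1}$. Call a hyperbolic filling \emph{rigid} if
all discrete and faithful representations of its fundamental group in
$SO_0(4,1)$ are conjugate to its holonomy.

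M.~Kapovich \cite{Kapovich} found infinitely many fillings of $M$ whose
holonomy is locally rigid in $SO_0(4,1)$, and Scannell \cite{Scannell} extended
this to other cusped manifolds. The global result is the main theorem of
\cite{FP}.

\begin{thm}[Francaviglia--Porti]\label{thm:main}
The exterior $M$ of a hyperbolic two-bridge knot has infinitely many Dehn
fillings $M_{p/q}$ that are hyperbolic and rigid.
\end{thm}

The original proof, which is the only one we know of, studies a sequence of
representations of distinct fillings. It bounds the sequence by means of
asymptotic cones and the Morgan--Shalen theorem on actions on $\mathbf R$-trees,
and identifies the limit by the Margulis lemma and Kapovich's rigidity theorem
for $M$. It then analyzes the variety of representations at this singular
point, using Scannell's cohomology computations and the curve selection lemma.

Our proof needs none of these tools, and it deals with one representation of
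one filling. Fix an integer $N\geq1$ such that both $l$ and $wlw^{-1}$ are
words of length at most $N$ in $a^{\pm1}$ and $b^{\pm1}$. An isometry is
\emph{elliptic} if it fixes a point of $\mathbf H^4$.

\begin{thm}\label{thm:vector}
Let $p/q\in\mathbf Q$ satisfy $|p/q|\geq 7^N$, and let
$\rho\colon\pi_1(M_{p/q})\to SO_0(4,1)$ be a representation such that $\rho(a)$
is not elliptic. Then the image of $\rho$ fixes a nonzero vector of
$\mathbf R^{4,1}$.
\end{thm}

Together with Mostow rigidity, this shows that \emph{every hyperbolic filling
with $|p/q|\geq7^N$ is rigid}, which is an effective form of
Theorem~\ref{thm:main}. In particular all large integer surgeries are rigid.
The paper \cite{FP} also contains statements on local rigidity for almost all
fillings and on the accumulation of non-rigid slopes. We neither use nor
reprove those.

Theorem~\ref{thm:vector} comes from two observations. First, the letters
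$a^{\pm1}$ and $b^{\pm1}$ alternate in the relator of
(\ref{eqn:presentation}), so a ping-pong argument bounds the matrices $\rho(a)$
and $\rho(b)$ after a conjugation. Second, $\rho(a)$ and $\rho(l)$ are powers
$C^{-q}$ and $C^p$ of one isometry. There is a three-dimensional subspace of
$\mathbf R^{4,1}$ on which $C$ has no rotational part, and there the meridian
moves vectors at most $|q/p|$ times as far as the longitude or its inverse
does. The same holds for $b$, and the two subspaces share a vector $v\neq0$
because $3+3>5$. But longitudes are words in $a$ and $b$, so they move $v$ at
most a bounded multiple of what the meridians do. When $|q/p|$ is small, $v$
cannot move at all.

Several of these ideas have earlier sources. The dimension count is the linear
form of the remark of Kapovich and Scannell \cite{Kapovich,Scannell} that two
unipotent isometries of $\mathbf H^4$ preserve a common hyperplane;
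Lemma~\ref{lem:powers} is what lets us use it after filling. The plan of first
bounding the representations is that of \cite{FP}. The use of midpoints and
ping-pong is classical for actions on trees, cf.~\cite{CullerMorgan}. For two
parabolics of $\mathbf H^3$, Proposition~\ref{prop:pingpong} amounts to a
familiar bound for non-free groups, cf.~\cite{LyndonUllman}; see \cite{BF} for
general estimates on joint displacement. Finally, a related result for large
slopes is due to Jiang and Tao \cite{JiangTao}, who exclude non-abelian
representations in $PSL_2(\mathbf R)$ with hyperbolic meridian.

Section~\ref{sec:displacement} contains the ping-pong argument. We prove
Theorem~\ref{thm:vector} in Section~\ref{sec:vectors} and deduce
Theorem~\ref{thm:main} in Section~\ref{sec:fuchsian}.

\section{Displacement of the generators}
\label{sec:displacement}

The goal of this section is to find a point that neither generator moves far.
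Write $\tau(g)=\inf_x d(x,gx)$ for the translation length of $g\in SO_0(4,1)$.
A non-elliptic $g$ fixes a point of $\partial\mathbf H^4$. If we place that
point at $\infty$ in the upper half-space $\mathbf R^3\times(0,\infty)$, then
$g$ becomes a Euclidean similarity
\begin{equation}\label{eqn:similarity}
g(z,h)=(kRz+u,\,kh),\qquad k>0,\quad R\in SO(3),\quad u\in\mathbf R^3,
\end{equation}
and $\tau(g)=|\log k|$. In particular $\tau(g^n)=|n|\,\tau(g)$ for
$n\in\mathbf Z$.

\subsection{Midpoints}

\begin{lem}\label{lem:midpoint}
Let $g\in SO_0(4,1)$ be non-elliptic. For every $x\in\mathbf H^4$, the midpoint
$y$ of the segment $[x,gx]$ satisfies
$$
\cosh d(y,gy)<2+\cosh\tau(g).
$$
\end{lem}

\begin{proof}
Put $c_i=\cosh d(x,g^ix)$. In the model (\ref{eqn:similarity}), if $x$ has
height $h$, then
$$
c_i-1=\frac{|x-g^ix|^2}{2k^ih^2}
\qquad\text{and}\qquad
|x-g^2x|\leq(1+k)\,|x-gx|.
$$
Hence
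$$
c_2-1\leq\frac{(1+k)^2}{k}\,(c_1-1)=2\,(1+\cosh\tau(g))\,(c_1-1).
$$
In the hyperboloid model, $\cosh d$ is minus the Lorentz product and
$y=(x+gx)/\sqrt{2+2c_1}$. Therefore
$$
\cosh d(y,gy)=\frac{1+2c_1+c_2}{2+2c_1}=1+\frac{c_2-1}{2(c_1+1)}
\leq 1+(1+\cosh\tau(g))\,\frac{c_1-1}{c_1+1},
$$
and the last fraction is less than $1$.
\end{proof}

\subsection{Alternating relations}

\begin{prop}\label{prop:pingpong}
Let $A,B\in SO_0(4,1)$ be non-elliptic, with the same translation length
$\tau$. Suppose that a nonempty product of factors $A^{\pm1}B^{\pm1}$, with
arbitrary signs, is the identity. Then some point $o\in\mathbf H^4$ satisfies
$$
\cosh d(o,Ao)<2+\cosh\tau\qquad\text{and}\qquad\cosh d(o,Bo)<2+\cosh\tau .
$$
\end{prop}

\begin{proof}
For $g\in\{A,B\}$, let
$U_g=\{x\in\mathbf H^4\mid\cosh d(x,gx)<2+\cosh\tau\}$. This set is open and
nonempty. It is convex because $x\mapsto d(x,gx)$ is a convex function
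\cite[II.6.2]{BH}.

Suppose that $U_A\cap U_B=\emptyset$. In the Klein model these are disjoint
open convex subsets of a Euclidean ball, so a hyperplane separates them. It
bounds two closed half-spaces of $\mathbf H^4$, which we name $H_A$ and $H_B$
in such a way that $H_g\cap U_g=\emptyset$.

No point $x$ has both $x$ and $gx$ in $H_g$. Otherwise the midpoint of
$[x,gx]$ would lie in $H_g$ by convexity, and in $U_g$ by
Lemma~\ref{lem:midpoint}. Thus $g^{\pm1}(H_g)$ is disjoint from $H_g$, that is,
$$
B^{\pm1}(H_B)\subset\operatorname{int}H_A,\qquad
A^{\pm1}(H_A)\subset\operatorname{int}H_B .
$$
So every nonempty product of factors $A^{\pm1}B^{\pm1}$ sends $H_B$ into its
interior, and none of them is the identity. This contradiction shows that
there is a point $o\in U_A\cap U_B$.
\end{proof}

\section{Invariant vectors}
\label{sec:vectors}

We now turn to the linear action on $\mathbf R^{4,1}$. Throughout,
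$\|\cdot\|$ is the standard \emph{Euclidean} norm on this five-dimensional
space.

\subsection{Powers of a non-elliptic isometry}

\begin{lem}\label{lem:powers}
Let $C\in SO_0(4,1)$ be non-elliptic. There is a three-dimensional subspace
$V\subset\mathbf R^{4,1}$ such that, for all $v\in V$ and all integers $m,n$
with $0<|m|\leq|n|$,
$$
\|C^mv-v\|\leq\Bigl|\frac mn\Bigr|\,
\max\bigl\{\|C^nv-v\|,\ \|C^{-n}v-v\|\bigr\}.
$$
\end{lem}

\begin{proof}
Write $C$ as in (\ref{eqn:similarity}). The map $z\mapsto kRz+u$ preserves an
oriented line in $\mathbf R^3$. Indeed, if $k\neq1$ it has a fixed point, and
we take the line through that point along an axis of $R$. If $k=1$ it is a
screw motion or a translation, and we take an axis of it.

The vertical half-plane over this line is a hyperbolic plane invariant under
$C$. Let $V$ be its linear span in the hyperboloid model. On this plane $C$
preserves the orientation and has no fixed point, so $C|_V$ is a hyperbolic or
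parabolic element of $SO_0(2,1)$. Hence $C|_V=\exp X$, where $X$ has
\emph{real} eigenvalues $0,s,-s$, with $s=0$ in the parabolic case. By
Cayley--Hamilton $X^3=s^2X$, so that
$\exp(tX)=\operatorname{Id}+f_1(t)X+f_2(t)X^2$, where
$$
f_1(t)=\sum_{i\geq0}\frac{s^{2i}\,t^{2i+1}}{(2i+1)!},\qquad
f_2(t)=\sum_{i\geq0}\frac{s^{2i}\,t^{2i+2}}{(2i+2)!}.
$$
Comparing the series term by term, we see that $\xi=f_1(m)/f_1(n)$ and
$\eta=f_2(m)/f_2(n)$ have absolute value at most $|m/n|$. Since
$C^{\pm n}v-v=\pm f_1(n)Xv+f_2(n)X^2v$, we have
$$
C^mv-v=\frac{\eta+\xi}{2}\,(C^nv-v)+\frac{\eta-\xi}{2}\,(C^{-n}v-v).
$$
The lemma follows, because $|\eta+\xi|+|\eta-\xi|=2\max\{|\xi|,|\eta|\}$.
\end{proof}

\subsection{Dehn fillings with large slope}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $A$, $B$, $L$, $W$ be the images of $a$, $b$, $l$, $w$ under $\rho$. Choose
integers $r,r'$ with $pr'-qr=1$, and put
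$$
C=A^{r}L^{r'},\qquad C'=WCW^{-1},\qquad L'=WLW^{-1}.
$$
Since $A$ and $L$ commute, $A^pL^q=\operatorname{Id}$ and $B=WAW^{-1}$, we get
\begin{equation}\label{eqn:core}
A=C^{-q},\quad L=C^{p},\qquad B=(C')^{-q},\quad L'=(C')^{p}.
\end{equation}
As $A$ is not elliptic, neither are $B$, $C$ and $C'$.

\medskip\noindent
\emph{Step 1. After a conjugation, $A^{\pm1}$ and $B^{\pm1}$ have operator norm
less than $7$.}

The word $w$ begins with $a^{\pm1}$ and ends with $b^{\pm1}$, so the relator
$waw^{-1}b^{-1}$ is a product of factors $a^{\pm1}b^{\pm1}$. By
Proposition~\ref{prop:pingpong} there is a point $o$ for which
$D=\max\{d(o,Ao),d(o,Bo)\}$ satisfies $\cosh D<2+\cosh\tau(A)$. On the other
hand $\tau(L)\leq d(o,Lo)\leq ND$, so (\ref{eqn:core}) gives
$$
\tau(A)=|q/p|\,\tau(L)\leq 7^{-N}ND\leq D/2 .
$$
Thus $c=\cosh(D/2)$ satisfies $2c^2-1<2+c$. This forces $c<3/2$, and so
$$
e^D<2\cosh D=4c^2-2<7 .
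$$
Conjugate $\rho$ so that $o=(1,0,0,0,0)$. Each $g\in SO_0(4,1)$ is a boost of
length $d(o,go)$ multiplied on both sides by elements of $SO(4)$. Hence $g$ and
$g^{-1}$ have operator norm $e^{d(o,go)}$, and Step~1 follows.

\medskip\noindent
\emph{Step 2. The matrices $A$ and $B$ fix a common nonzero vector.}

Let $V$ and $V'$ be the subspaces that Lemma~\ref{lem:powers} provides for $C$
and $C'$. They have dimension three in a space of dimension five, so we can
choose $v\neq0$ in $V\cap V'$. Set
$$
\delta=\max\bigl\{\|gv-v\| : g\in\{A^{\pm1},B^{\pm1}\}\bigr\}.
$$
If $g=g_1\cdots g_n$, with $n\leq N$ and each $g_i\in\{A^{\pm1},B^{\pm1}\}$,
then by Step~1
$$
\|gv-v\|=\Bigl\|\sum_{i=1}^n g_1\cdots g_{i-1}(g_iv-v)\Bigr\|
\leq\sum_{i=1}^n7^{i-1}\delta\leq\frac{7^N}{6}\,\delta .
$$
This applies to $g=L^{\pm1}=C^{\pm p}$ and to $g=(L')^{\pm1}=(C')^{\pm p}$. Now
use Lemma~\ref{lem:powers} for $C$ and for $C'$, with $m=\pm q$ and $n=p$. In
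view of (\ref{eqn:core}), it yields
$$
\delta\leq\Bigl|\frac qp\Bigr|\,\frac{7^N}{6}\,\delta\leq\frac\delta6 .
$$
Therefore $\delta=0$. Since $A$ and $B$ generate the image of $\rho$, the
theorem is proved.
\end{proof}

\section{Fuchsian representations}
\label{sec:fuchsian}

It remains to pass from an invariant vector to the holonomy. We use two
classical results. By Bieberbach's theorem, a discrete group of isometries of
$\mathbf R^3$ is virtually abelian \cite{Wolf}. By Mostow's theorem, an
isomorphism between torsion-free cocompact lattices of
$\operatorname{Isom}(\mathbf H^3)$ is the conjugation by an element of
$\operatorname{Isom}(\mathbf H^3)$ \cite{Mostow}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Thurston's theorem, infinitely many $p/q\in\mathbf Q$ with $|p/q|\geq7^N$
give a hyperbolic manifold $M_{p/q}$. We show that each of them is rigid. The
group $\Gamma=\pi_1(M_{p/q})$ is torsion-free and not virtually abelian. Let
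$\rho\colon\Gamma\to SO_0(4,1)$ be discrete and faithful.

The meridian $a$ normally generates $\Gamma$, so it is nontrivial and has
infinite order. Point stabilizers in $SO_0(4,1)$ are compact, hence $\rho(a)$
is not elliptic. By Theorem~\ref{thm:vector}, $\rho(\Gamma)$ fixes a vector
$v\neq0$.

This vector is not timelike, since $\rho(a)$ is not elliptic. It is not
lightlike either: its stabilizer would be
$\operatorname{Isom}^+(\mathbf R^3)$, and $\Gamma$ would be virtually abelian.
So $v$ is spacelike. As $SO_0(4,1)$ is transitive on unit spacelike vectors, we
may conjugate $\rho$ so that $\rho(\Gamma)\subset SO_0(3,1)$.

The three-manifolds $\mathbf H^3/\rho(\Gamma)$ and $M_{p/q}$ are aspherical and
have the same fundamental group. Thus
$H_3(\mathbf H^3/\rho(\Gamma);\mathbf Z)\cong\mathbf Z$, and $\rho(\Gamma)$ is
cocompact. By Mostow's theorem, $\rho$ is conjugate to the holonomy by some
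$g\in\operatorname{Isom}(\mathbf H^3)\subset O(3,1)$. The matrix
$$
\begin{pmatrix} g&0\\0&\det g\end{pmatrix}
$$
belongs to $SO_0(4,1)$ and induces the same conjugation on $SO_0(3,1)$. Hence
$M_{p/q}$ is rigid.
\end{proof}

\end{document}
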